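\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Trees}{\mathcal{D}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\tow}[1]{\theta_{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\lit}[1]{\underline{#1}}
\newcommand{\query}{\mathsf{query}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Zero}{\mathsf{0}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\Let}[2]{\mathsf{let}\ #1\ \mathsf{in}\ #2}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eval}{\operatorname{eval}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tree}{\operatorname{tree}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\st}[2]{\langle #1\mid #2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}

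\title{The Exact Ordinal Heights of System T Dialogue Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Ordinal Heights of System T Dialogue Trees}
\authorrunning{}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Xiao and Sun proved that the dialogue tree $D(t)$ of a closed System~T term
$t:(\iota\to\iota)\to\iota$ has height below $\eps$. They asked whether
these heights are cofinal in $\eps$, and for a version of their analysis
on ordinal codes. We determine the heights exactly. Write $\omega_j(x)$
for a tower of $j$ omegas with $x$ on top. For normal terms whose recursors
have level at most $n\ge1$, with those of level $n$ nested at most $k$ deep,
the heights are precisely the ordinals below $\omega_{n+2}(k+1)$.
When repeated queries are removed, they are precisely the ordinals below
$\omega_{n+1}(k+1)$. We also settle the case $n=0$. In particular, every
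ordinal below $\eps$ is a height. The upper bounds come from a primitive
recursive assignment of Cantor normal forms to the states of an abstract
machine. A converse construction characterises the trees themselves:
the trees $D(t)$ are exactly those generated by primitive recursive
processes that descend through ordinal codes below $\eps$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A program of type $(\N\to\N)\to\N$ learns about its argument $\alpha$ one
value at a time. Its possible runs form a dialogue tree, with a node for
each query and a branch for each answer. The ordinal height of this tree
measures how long the program can postpone committing to a number of
remaining queries. Height $\omega$ allows one answer to fix that number.
Height $\omega^2$ allows one answer to fix how often it may be chosen anew.

Escard\'o~\cite{escardo2013} associates such a tree $D(t)$ with each closed
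term $t:(\iota\to\iota)\to\iota$ of G\"odel's System~T. The construction
can be carried out inside System~T~\cite{escardo2025,xu2026}.
The bound $h(D(t))<\eps$ was asserted in~\cite{escardo2013}, posed as a
conjecture in~\cite{escardo2025}, and proved by Xiao and
Sun~\cite{xiaosun2026}. Put
\[
 \omega_0(x)=x,\qquad \omega_{j+1}(x)=\omega^{\omega_j(x)},\qquad
 \tow j=\omega_j(\omega).
\]
Their theorem states that $h(D(t))<\tow{K(t)}$, where $K(t)\ge2$ is the
largest level of the type of a subterm of $t$. They make no claim of
sharpness, and they leave open both cofinality in $\eps$ and a constructive
analysis by ordinal codes. We ask exactly which ordinals, and which trees,
occur.

Two syntactic parameters determine the answer. Let $\T_{n,k}$ consist of
the terms whose normal form uses recursion only at types of level at most
$n$, with recursors of level $n$ nested at most $k$ deep in one another's
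step functions (Section~\ref{sec:fragments}). We consider three ordinals
for each term. The first is $h(D(t))$. The second is the height of the
\emph{pruned} tree $D^\circ(t)$, in which no position is queried twice on
a branch. The third is the \emph{intrinsic height} $\|t\|$, the least
height of any dialogue tree computing the same functional as $t$. Define
\[
 \begin{gathered}
 \Theta_{n,k}=\omega_{n+2}(k+1)\quad(n\ge1),\\
 \Theta_{0,0}=\omega,\qquad \Theta_{0,1}=\omega^2,\qquad
 \Theta_{0,k}=\omega_2(k-1)\quad(k\ge2).
 \end{gathered}
\]

\begin{theorem}[Exact heights]\label{thm:main}
For all $n,k\in\N$:
\begin{enumerate}
\item[(a)] the ordinals $h(D(t))$ with $t\in\T_{n,k}$ are exactly those
below $\Theta_{n,k}$;
\item[(b)] the ordinals $h(D^\circ(t))$ with $t\in\T_{n,k}$ are exactly
those below $\omega_{n+1}(k+1)$, and so are the ordinals $\|t\|$.
\end{enumerate}
In particular, the heights of System~T dialogue trees are exactly the
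ordinals below $\eps$.
\end{theorem}

Every term $t$ lies in a class $\T_{n,k}$, computable from $t$, with
$n+2\le K(t)$. Since $\Theta_{n,k}<\tow{n+2}$, part~(a) lowers the bound
$\tow{K(t)}$ for every term. It also shows that $\tow K$ is the best
bound depending on $K$ alone (Corollary~\ref{cor:levels}). For $n\ge1$,
comparison with part~(b) shows that repeated queries account for exactly
one exponential.

Our second result describes the trees. A \emph{process} is a primitive
recursive transition system with query steps, whose states carry primitive
recursively computed ordinal codes that decrease at each step
(Section~\ref{sec:codes}). Its rank is the ordinal of its initial state.

\begin{theorem}[Definable trees]\label{thm:trees}
Let $d$ be a dialogue tree.
\begin{enumerate}
\item[(a)] We have $d=D(t)$ for some System~T term $t$ if and only if $d$
is the tree of a process.
\item[(b)] For $n\ge1$, we have $d=D^\circ(t)$ for some $t\in\T_{n,k}$ if
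and only if $d$ is repetition-free and is the tree of a process of rank
below $\omega_{n+1}(k+1)$.
\end{enumerate}
\end{theorem}

The closest earlier work is~\cite{xiaosun2026}. Applied after
$\beta$-normalisation, its theorem already gives the upper bound
$\tow{n+2}$ on $\bigcup_k\T_{n,k}$. Bounds below $\eps$ for other
representations of these functionals go back to Tait~\cite{tait1965} and
Howard~\cite{howard1980}. The exchange of type level for ordinal recursion
is classical~\cite{tait1968,parsons1972,schwichtenberg1975}, and the
suprema $\tow{n+1}$ of the bounds in Theorem~\ref{thm:main}(b) are the
ordinals familiar from it. Our processes adapt the descent recursion of
Friedman and Sheard~\cite{friedman1995} to trees. Our contribution is the
exact classification, by level and nesting, for Escard\'o's interpretation.

For the upper bounds we run the term on a variant of Krivine's
machine~\cite{krivine2007}. Each closure receives one ordinal per type
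level. The use of such vectors is due to Howard~\cite{howard1970}; see
also~\cite{wilken2012}. A machine with update markers, as in lazy
evaluation~\cite{sestoft1997}, generates $D^\circ(t)$ and needs one
exponential fewer. For the lower bounds we represent ordinals by iterators
and lift limit operations to function types, a device of Gentzen used in
this form by Coquand, Hancock and Setzer~\cite{chs1997}. Iterating on
trees gives part~(a) of Theorem~\ref{thm:main}. Iterating on state
transformers, one type level higher, gives part~(b).

Section~\ref{sec:dialogue} contains the definitions.
Sections~\ref{sec:machine} and~\ref{sec:upper} introduce the machine and
prove the upper bounds. Section~\ref{sec:lower} constructs terms with
prescribed trees, completes both proofs, and treats the combinatory
interpretation.

\section{System T and Dialogue Semantics}
\label{sec:dialogue}

The calculus and its interpretation are those
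of~\cite{escardo2025,xiaosun2026}.

\subsection{System T and Its Fragments}
\label{sec:fragments}

Types are built from $\iota$ by $\to$, with $\lev(\iota)=0$ and
$\lev(\sigma\to\tau)=\max\{\lev(\sigma)+1,\lev(\tau)\}$.
Terms are simply typed $\lambda$-terms over the constants
\[
 \Zero:\iota,\qquad \Succ:\iota\to\iota,\qquad
 \Rec_\sigma:(\iota\to\sigma\to\sigma)\to\sigma\to\iota\to\sigma.
\]
Each variable has a fixed type, whose level is the level of the variable.
The \emph{level of the recursor} $\Rec_\sigma$ is $\lev(\sigma)$; its
type has level $\lev(\sigma)+2$. We also allow a constant
$\Omega:\iota\to\iota$ for the input. The letter $t$ always denotes a
closed $\Omega$-free term of type $(\iota\to\iota)\to\iota$.

Let $M_t$ be the \emph{long normal form} of $t\,\Omega$, that is, its
$\beta$-normal $\eta$-long form. No recursor equations are used in
computing it. Ground long normal terms have the forms
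\[
 x\,\vec B,\qquad \Zero,\qquad \Succ\,M,\qquad \Omega\,M,\qquad
 \Rec_\sigma\,F\,A\,M\,\vec B,
\]
where each argument is $\lambda\vec y.N$ with $N$ ground and long normal,
and $\vec y$ possibly empty. We call $F$ the \emph{step argument}.
The \emph{$n$-depth} of such a term is the greatest length of a chain of
occurrences of recursors of level $n$, each inside the step argument of its
predecessor. We put $t\in\T_{n,k}$ if all recursors in $M_t$ have level at
most $n$ and $M_t$ has $n$-depth at most $k$. The class
\[
 \T_n=\textstyle\bigcup_k\T_{n,k}=\T_{n+1,0}
\]
contains every $t$ whose recursors have level at most $n$, whatever the
types of its abstractions.

\subsection{Dialogue Trees}

The set $\Trees$ of dialogue trees is defined inductively by leaves
$\eta(m)$ and nodes $\beta_i(\varphi)$, where $m,i\in\N$ and
$\varphi:\N\to\Trees$. Evaluation at $\alpha:\N\to\N$, height, and
grafting of $g:\N\to\Trees$ are given by
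\[
 \begin{aligned}
 \eval(\eta(m),\alpha)&=m,&
 \eval(\beta_i(\varphi),\alpha)&=\eval(\varphi(\alpha(i)),\alpha),\\
 h(\eta(m))&=0,&
 h(\beta_i(\varphi))&=\textstyle\sup_m(h(\varphi(m))+1),\\
 \eta(m)\bind g&=g(m),\quad&
 \beta_i(\varphi)\bind g&=\beta_i(m\mapsto\varphi(m)\bind g).
 \end{aligned}
\]
Grafting is associative with unit $\eta$. Write $d;d'$ for
$d\bind(m\mapsto d')$. Ordinal addition is monotone and continuous in its
right argument, so induction on $d$ gives
\begin{equation}\label{eq:graft}
 h(d\bind g)\le\bigl(\textstyle\sup_m h(g(m))\bigr)+h(d),\qquad
 h(d;d')=h(d')+h(d).
\end{equation}
The inequality is the grafting lemma of~\cite{xiaosun2026}.

A tree is \emph{repetition-free} if no branch queries a position twice.
For a finite partial function $p$ on $\N$, define pruning by
$\pr_p(\eta(m))=\eta(m)$ and
\[
 \pr_p(\beta_i(\varphi))=
 \begin{cases}
  \pr_p(\varphi(p(i))),&i\in\dom p,\\
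  \beta_i\bigl(m\mapsto\pr_{p[i\mapsto m]}(\varphi(m))\bigr),
    &i\notin\dom p.
 \end{cases}
\]
By induction, $\pr_p(d)$ is repetition-free, avoids $\dom p$, and has
height at most $h(d)$.

Write $d\approx_p d'$ if, on every $\alpha\supseteq p$, the two trees
return the same value and query the same positions outside $\dom p$, in
the same order of first occurrence. We omit $p$ when it is empty.
This equivalence persists when $p$ is extended, and it is a congruence for
both arguments of grafting. We have $\pr_p(d)\approx_p d$.
Two $\approx_p$-related repetition-free trees that avoid $\dom p$ are
equal: they have the same root, and induction applies to the corresponding
subtrees with $p$ extended. Hence
\begin{equation}\label{eq:prune}
 d\approx_p d'\iff\pr_p(d)=\pr_p(d').
\end{equation}

\subsection{Dialogue Interpretation}

Let $V_\iota=\Trees$ and $V_{\sigma\to\tau}=V_\sigma\to V_\tau$.
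Grafting extends pointwise to families $g:\N\to V_\sigma$, by
$\bind_\iota=\bind$ and
$(d\bind_{\sigma\to\tau}g)(a)=d\bind_\tau(m\mapsto g(m)(a))$.
The dialogue interpretation $\den\cdot$ treats variables, abstraction and
application in the standard way, so it respects $\beta\eta$-equality.
The constants are interpreted by
\[
 \begin{aligned}
 \den\Zero&=\eta(0),&
 \den\Succ(d)&=d\bind(m\mapsto\eta(m+1)),\\
 \den\Omega(d)&=d\bind(i\mapsto\beta_i(\eta)),\quad&
 \den{\Rec_\sigma}(f)(a)(d)&=d\bind_\sigma(m\mapsto v_m),
 \end{aligned}
\]
where $v_0=a$ and $v_{m+1}=f(\eta(m))(v_m)$. Put
\[
 D(t)=\den{t\,\Omega}=\den{M_t},\qquad D^\circ(t)=\pr_\emptyset(D(t)).
\]
The functional denoted by $t$ in the ordinary sense is
$\eval(D(t),-)$~\cite{escardo2013,escardo2025}, and $\|t\|$ is the least
height of a tree with this evaluation. Thus
\begin{equation}\label{eq:three}
 \|t\|\le h(D^\circ(t))\le h(D(t)).
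\end{equation}

\begin{example}[Repeated queries]\label{ex:repeat}
The term $\Rec_\iota(\lambda i\,r.r)\,u'\,u$ denotes $\den u;\den{u'}$,
and we abbreviate it to $u;u'$. Let $u$ be closed with
$h(\den u)=\gamma>0$. The term
$\Rec_\iota(\lambda i\,r.\,r;r)\,u\,(\Omega\,\Zero)$ reads $\alpha(0)=m$
and then runs $2^m$ copies of $\den u$. By~\eqref{eq:graft} its tree has
height $\gamma\cdot\omega$. After pruning, the height is at most $\gamma+1$.
\end{example}

\subsection{Ordinal Codes and Processes}
\label{sec:codes}

We code ordinals below $\eps$ by their hereditary Cantor normal forms
$\omega^{\delta_1}+\dots+\omega^{\delta_j}$, with
$\delta_1\ge\dots\ge\delta_j$. The natural sum $\oplus$ merges normal
forms. It is commutative, associative, strictly monotone in both arguments,
and at least as large as the ordinary sum. For finite $b\ge2$ we have
$b^{\omega\cdot\gamma+m}=\omega^\gamma\cdot b^m$. Comparison, both sums,
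products and these powers are primitive recursive on codes. The formula
for powers gives
\begin{gather}
 b^{\xi_1}\oplus\dots\oplus b^{\xi_j}<b^\xi
 \qquad(j<b,\ \ \xi_1,\dots,\xi_j<\xi),\label{eq:room}\\
 b^{\omega^{k+1}}=\omega_2(k),\qquad
 b^{\omega_j(k+1)}=\omega_{j+1}(k+1)\quad(j\ge2).\label{eq:powers}
\end{gather}

Call a sum $\gamma+\delta$ \emph{normal} if its normal form is the
concatenation of those of $\gamma$ and $\delta$. The letter $\mu$ ranges
over limit ordinals. Fundamental sequences are defined on normal sums by
\[
 \begin{gathered}
 (\gamma+1)[m]=\gamma,\qquad
 (\gamma+\omega^{\delta+1})[m]=\gamma+\omega^\delta\cdot m,\\
 (\gamma+\omega^\mu)[m]=\gamma+\omega^{\mu[m]}.
 \end{gathered}
\]
The sequence $\mu[m]$ is strictly increasing, and
$\sup_m(\gamma[m]+1)=\gamma$ for all $\gamma>0$. If $\gamma+\delta$ is
normal and $\delta>0$, then $(\gamma+\delta)[m]$ is the normal sum
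$\gamma+\delta[m]$. Define the size of a code by
$|\omega^{\delta_1}+\dots+\omega^{\delta_j}|=j+\sum_i|\delta_i|$.

\begin{lemma}[Size bound]\label{lem:size}
If $\xi<\zeta+\mu$, then $\xi<\zeta+\mu[\,|\xi|+1\,]$.
\end{lemma}
\begin{proof}
Induct on $\mu$. Absorbing all but the last summand of $\mu$ into $\zeta$,
we may assume $\mu=\omega^\delta$ with $\delta>0$. We may also assume
$\xi=\zeta+\xi'$ with $0<\xi'<\mu$. The normal form of $\xi'$ is a final
segment of that of $\xi$, so $|\xi'|\le|\xi|$.
If $\delta=\delta'+1$, then $\xi'$ has at most $|\xi|$ summands, each at
most $\omega^{\delta'}$, and the claim follows. If $\delta$ is a limit,
the induction hypothesis at $\delta<\mu$ puts the leading exponent of
$\xi'$ below $\delta[\,|\xi|+1\,]$.
\qed
\end{proof}

\begin{definition}[Process]
A \emph{process} has states coded by natural numbers, an initial state
$s_0$, and an ordinal code $o(s)$ for each state $s$. A state is either
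\emph{final}, with an output; or \emph{silent}, with one successor; or a
\emph{query}, with a position and a successor for each $m\in\N$.
The functions giving kinds, outputs, positions, successors and codes must
be primitive recursive. Whenever $s$ is reachable from $s_0$ and $s'$ is a
successor of $s$, we require $o(s')<o(s)$. The \emph{rank} of the process
is $o(s_0)$.
\end{definition}

For reachable $s$, define $\tree(s)$ by recursion on $o(s)$. A final state
gives the leaf carrying its output, a silent state gives the tree of its
successor, and a query at $i$ gives the node $\beta_i$ over the trees of its
successors. The \emph{tree of the process} is $\tree(s_0)$. The same
recursion shows that
\begin{equation}\label{eq:process-height}
 h(\tree(s))\le o(s).
\end{equation}

\section{An Abstract Machine}
\label{sec:machine}

Throughout this section and the next, fix $t\in\T_{n,k}$.

\subsection{Auxiliary Terms}

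We extend long normal terms by literals, single queries, and simultaneous
non-recursive definitions:
\[
 \begin{aligned}
 M,N,U&::=\lit m\mid\query_i\mid x\,\vec B\mid\Let{\vec y=\vec B}{M}\mid S,\\
 S&::=\Succ\,M\mid\Omega\,M\mid\Rec_\sigma\,F\,A\,M\,\vec B,\\
 A,B,F&::=\lambda\vec y.M.
 \end{aligned}
\]
These terms are finite and well typed, those in the first two lines are
ground, and all variables and recursors have level at most $n$.
We identify $\Zero$ with $\lit0$. Then $M_t$ is an auxiliary term:
proceeding from its root, every argument of a constant or variable has a
type of level at most $n+1$, and so binds variables of level at most $n$.
Put $\den{\lit m}=\eta(m)$ and $\den{\query_i}=\beta_i(\eta)$, and
interpret $\Let{\vec y=\vec B}{M}$ as $(\lambda\vec y.M)\,\vec B$.

A term $S$ is a \emph{selection}, and its displayed subterm $M$ is its
\emph{selector}. Its \emph{branches} $S\br m$ are
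\[
 \begin{gathered}
 (\Succ\,M)\br m=\lit{m+1},\qquad(\Omega\,M)\br m=\query_m,\\
 (\Rec_\sigma\,F\,A\,M\,\vec B)\br m=\Let{\vec z=\vec B}{N_m}.
 \end{gathered}
\]
In the last clause we rename bound variables, by a fixed scheme, so that
$F=\lambda i\,r\,\vec z.U$ and $A=\lambda\vec z.N_0$ with $i,r,\vec z$
fresh, and put
\[
 N_{m+1}=\Let{(i,r)=(\lit m,\lambda\vec z.N_m)}{U}.
\]
Since $\lambda\vec z.N_{m+1}$ has the same denotation as
$F\,\lit m\,(\lambda\vec z.N_m)$, the term $\lambda\vec z.N_m$ denotes
the iterate $v_m$. In every valuation, each selection therefore satisfies
\begin{equation}\label{eq:selection}
 \den S=\den M\bind(m\mapsto\den{S\br m}).
\end{equation}

\subsection{Transitions}

A \emph{closure} is a pair $(B,e)$, where the \emph{environment} $e$ is a
finite map from variables to closures of the same types, defined on the
free variables of $B$. The definition is inductive, so closures are finite
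objects. The denotation of $(B,e)$ is that of $B$ in the valuation
$x\mapsto\den{e(x)}$. Ground closures have two reduction rules:
\begin{align}
 (\Let{\vec y=\vec B}{N},e)&\rightsquigarrow
   (N,e[\vec y\mapsto(\vec B,e)]),\label{eq:let}\\
 (x\,\vec B,e)&\rightsquigarrow(N,e'[\vec y\mapsto(\vec B,e)])
   \quad\text{if }e(x)=(\lambda\vec y.N,e').\label{eq:call}
\end{align}
Here each $y_j$ is bound to $(B_j,e)$. For ground $x$,
rule~\eqref{eq:call} reads $(x,e)\rightsquigarrow e(x)$.

A machine state $\st c\pi$ consists of a ground closure $c$ and a stack
$\pi$ of closures of selections, written with its top on the left.
The initial state has closure $(M_t,\emptyset)$ and empty stack.
The silent transitions are
\begin{equation}\label{eq:machine}
 \begin{aligned}
 \st c\pi&\to\st{c'}\pi&&(c\rightsquigarrow c'),\\
 \st{(S,e)}\pi&\to\st{(M,e)}{(S,e)\,\pi}&&(M\text{ the selector of }S),\\
 \st{(\lit m,e')}{(S,e)\,\pi}&\to\st{(S\br m,e)}\pi.
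 \end{aligned}
\end{equation}
The state $\st{(\query_i,e)}\pi$ queries $i$ and has $m$th successor
$\st{(\lit m,e)}\pi$. A literal $\lit m$ with empty stack is final with
output $m$. Exactly one of these cases applies to each state.

Define $\den{c\mid\pi}$ by starting from $\den c$ and grafting the family
$m\mapsto\den{(S\br m,e)}$ for each entry $(S,e)$ of $\pi$, from top to
bottom.

\begin{lemma}[Semantic preservation]\label{lem:sound}
The initial state denotes $D(t)$. Silent transitions preserve denotation.
A final state with output $m$ denotes $\eta(m)$. A state querying $i$
denotes the node $\beta_i$ over the denotations of its successors.
\end{lemma}
\begin{proof}
Rules~\eqref{eq:let} and~\eqref{eq:call} are instances of the semantic
$\beta$-law. Pushing a selection preserves denotation
by~\eqref{eq:selection}. Popping a selection and querying use the leaf and
node clauses of grafting, respectively. The remaining claims hold by
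definition.
\qed
\end{proof}

\section{Ordinal Upper Bounds}
\label{sec:upper}

We assign ordinal codes first to terms, then to closures, and finally to
states. Choose $q\ge2$ bounding the length of every argument list in $M_t$,
and put $b=q+2$. Every list $\vec B$ that arises in a run has length at
most $q$.

\subsection{The Rank of a Term}

For a list of terms, let $\rho$ denote the maximum of their ranks, and $0$
if the list is empty. Define
\[
 \begin{gathered}
 \rho(\lit m)=0,\qquad\rho(\query_i)=1,\qquad
 \rho(\lambda\vec y.M)=\rho(M),\\
 \rho(x\,\vec B)=\rho(\vec B)+1,\qquad
 \rho(\Succ\,M)=\rho(\Omega\,M)=\rho(M)+2,\\
 \begin{aligned}
 \rho(\Let{\vec y=\vec B}{M})&=
  \begin{cases}
   \rho(\vec B)+\rho(M)+1,&\text{some $y_j$ has level $n$},\\
   \rho(\vec B,M)+1,&\text{otherwise},
  \end{cases}\\
 \rho(\Rec_\sigma\,F\,A\,M\,\vec B)&=
  \begin{cases}
   \rho(A,M,\vec B)+(\rho(F)+1)\cdot\omega,&\lev(\sigma)=n,\\
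   \rho(F,A,M,\vec B)+\omega,&\lev(\sigma)<n.
  \end{cases}
 \end{aligned}
 \end{gathered}
\]
A factor $\omega$ arises only from the step argument of a recursor of level
$n$. This is the source of the dependence on $n$-depth.

\begin{lemma}[Term rank]\label{lem:rank}
The selector and the branches of a selection $S$ have rank below $\rho(S)$.
Moreover, $\rho(M_t)<\omega^{k+2}$.
\end{lemma}
\begin{proof}
In the first claim, only the branches of a recursor need an argument.
The variables $\vec z$ have level below $n$, so
$\rho(S\br m)=\rho(\vec B,N_m)+1$.
If $\lev(\sigma)=n$, induction on $m$ gives
$\rho(N_m)=\rho(A)+(\rho(F)+1)\cdot m$, whence
\[
 \rho(S\br m)\le\rho(A,M,\vec B)+(\rho(F)+1)\cdot m+1<\rho(S).
\]
If $\lev(\sigma)<n$, then $i$ and $r$ have level below $n$, and
$\rho(N_m)\le\rho(F,A)+m$. Again $\rho(S\br m)<\rho(S)$.

For the second claim, induct on long normal terms, for all $k$ at once.
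The ordinals below $\omega^{k+2}$ include $\omega$ and are closed under
addition. The step argument $F$ of a recursor of level $n$ has $n$-depth at
most $k-1$. Hence $\rho(F)<\omega^{k+1}$ and
$(\rho(F)+1)\cdot\omega\le\omega^{k+1}$.
\qed
\end{proof}

\subsection{Ordinals for Closures and States}

Write $e_x$ for the environment of the closure $e(x)$. For $0\le j\le n$,
define by structural recursion on closures and downward recursion on $j$
\begin{equation}\label{eq:assignment}
 \begin{aligned}
 w_j(e)&=\max\bigl(\{a_j(e(x)):\lev(x)=j\}\cup\{w_j(e_x):\lev(x)>j\}\bigr),\\
 a_n(B,e)&=w_n(e)+\rho(B),\\
 a_j(B,e)&=w_j(e)+b^{a_{j+1}(B,e)}\qquad(j<n).
 \end{aligned}
\end{equation}
Here $x$ ranges over $\dom e$ and $\max\emptyset=0$. Variables of level
below $j$ do not contribute to $w_j$. Downward induction on $j$ gives
\begin{equation}\label{eq:mono}
 \rho(B)<\rho(B')\quad\Longrightarrow\quad a_j(B,e)<a_j(B',e).
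\end{equation}

\begin{lemma}[Descent]\label{lem:descent}
Let $c\rightsquigarrow c'$. Put $l=n$ for rule~\eqref{eq:let} and
$l=\lev(x)$ for rule~\eqref{eq:call}. Then $a_j(c')<a_j(c)$ for all
$j\le l$.
\end{lemma}
\begin{proof}
Write $c=(M,e)$ and $c'=(N,e^*)$, where
$e^*=e'[\vec y\mapsto(\vec B,e)]$ and $e'=e$ for rule~\eqref{eq:let}.
Each $B$ in $\vec B$ has rank below $\rho(M)$. We use downward induction
on $j$.

Let $j=l$, and consider rule~\eqref{eq:let}. If no variable in $\vec y$ has
level $n$, then $w_n(e^*)=w_n(e)$ and $\rho(N)<\rho(M)$, which suffices.
Otherwise $w_n(e^*)\le w_n(e)+\rho(\vec B)$, and
\[
 a_n(c')\le w_n(e)+\rho(\vec B)+\rho(N)<a_n(c).
\]
In rule~\eqref{eq:call}, the variables $\vec y$ have level below $l$.
Thus $w_i(e^*)=w_i(e')$ for all $i\ge l$, and
\[
 a_l(c')=a_l(e(x))\le w_l(e)<a_l(c).
\]

Now let $j<l$. We have $w_j(e')\le w_j(e)$, either because $e'=e$ or
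because $e'=e_x$ with $\lev(x)>j$. A new binding $y\mapsto(B,e)$
contributes to $w_j(e^*)$ either nothing, or $w_j(e)$, or
$w_j(e)+b^{a_{j+1}(B,e)}$. Let $\xi$ be the maximum of $a_{j+1}(c')$ and
the ordinals $a_{j+1}(B,e)$ for $B$ in $\vec B$. The induction hypothesis
and~\eqref{eq:mono} give $\xi<a_{j+1}(c)$. By~\eqref{eq:room},
\[
 a_j(c')\le w_j(e)+b^\xi+b^\xi<w_j(e)+b^{a_{j+1}(c)}=a_j(c).
\]
This completes the induction.
\qed
\end{proof}

If $n\ge1$, then Lemma~\ref{lem:rank} and $n$ applications
of~\eqref{eq:powers} give
\begin{equation}\label{eq:initial}
 a_0(M_t,\emptyset)=b^{a_1(M_t,\emptyset)}<\omega_{n+1}(k+1).
\end{equation}

\begin{theorem}[Ranked machine]\label{thm:upper}
If $n\ge1$ and $t\in\T_{n,k}$, then $D(t)$ is the tree of a process of
rank below $\omega_{n+2}(k+1)$.
\end{theorem}
\begin{proof}
Assign to the states of the machine the codes
\[
 o\st c{c_1\cdots c_j}
 =(b^{a_0(c)}\cdot2)\oplus b^{a_0(c_1)}\oplus\dots\oplus b^{a_0(c_j)}.
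\]
The first transition in~\eqref{eq:machine} decreases $o$ by
Lemma~\ref{lem:descent}, and a query does so by~\eqref{eq:mono}.
If $N$ is the selector or a branch of $S$, then Lemma~\ref{lem:rank},
\eqref{eq:mono} and~\eqref{eq:room} give
$b^{a_0(N,e)}\cdot2<b^{a_0(S,e)}$. This covers the other two transitions.

States are finite syntactic objects. Their transitions and codes are
defined by structural recursion from primitive recursive operations, so
they are primitive recursive under a standard coding. Numbers that code no
state are declared final. The resulting process has tree $D(t)$, by
Lemma~\ref{lem:sound} and induction on $o$. The bound on its rank follows
from~\eqref{eq:initial} and~\eqref{eq:powers}.
\qed
\end{proof}

\begin{remark}[Ordinal codes]\label{rem:codes}
Label each node of $D(t)$ by the code of the state reached once the answers
leading to that node have been supplied. This labelling is computable
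uniformly in $t$ and decreases along every edge. Its construction takes no
infinite suprema, and all its case distinctions are decidable. Its
verification uses transfinite induction on Cantor normal forms, which is
constructively valid~\cite{kraus2023}. It thus provides the ordinal-code
analysis asked for in~\cite{xiaosun2026}.
\end{remark}

\subsection{Removing Repeated Queries}

For $n\ge1$, Lemma~\ref{lem:descent} shows that $a_1$ decreases under
$\rightsquigarrow$ except possibly when a ground variable is called.
We can therefore work with $a_1$ in place of $a_0$, provided that a closure
bound to a ground variable is evaluated at most once.

\begin{theorem}[Ranked machine with sharing]\label{thm:pruned}
If $n\ge0$ and $t\in\T_{n,k}$, then $D^\circ(t)$ is the tree of a process
of rank below $\omega_{n+1}(k+1)$.
\end{theorem}
\begin{proof}
\emph{The machine.} Add three components to the state, all initially
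empty: a finite partial function $p$ of recorded answers, a finite table
$H$ from ground closures to numbers, and a finite set $P$ of pending ground
closures. Closures are compared syntactically. The stack may now also
contain markers $\#g$, where $g$ is a ground closure, and
$\den{c\mid\pi}$ ignores them. Final states, and the pushing and popping of
selections, are unchanged. The other transitions are as follows.
\begin{enumerate}
\item Rule~\eqref{eq:let}, and rule~\eqref{eq:call} with $\lev(x)\ge1$,
act as before. They also add to $P$ the closures $(B,e)$ for the ground
terms $B$ in $\vec B$.
\item Let $c=(x,e)$ with $x$ ground, and put $g=e(x)$. If $H(g)=m$,
continue with $(\lit m,e)$. If $g\notin\dom H$, remove $g$ from $P$, push
$\#g$, and continue with $g$.
\item If $c=(\lit m,e)$ and $\#g$ is on top of the stack, pop it and set
$H(g)=m$.
\item Let $c=(\query_i,e)$. If $p(i)=m$, continue silently with
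$(\lit m,e)$. If $i\notin\dom p$, query as before and record the answer
in $p$.
\end{enumerate}

\emph{Invariants.} Every reachable state satisfies the following.
\begin{enumerate}
\item[(i)] A closure bound to a ground variable, in any environment
occurring hereditarily in the state, lies in $P\cup\dom H$ or has a marker
on the stack.
\item[(ii)] If $\pi=\pi_1\,\#g\,\pi_2$, then $a_0(c)\le a_0(g)$, and
$a_0(S,e)\le a_0(g)$ for each selection entry $(S,e)$ of $\pi_1$.
\item[(iii)] If $\pi=\pi_1\,\#g\,\pi_2$, then
$\den g\approx_p\den{c\mid\pi_1}$.
\item[(iv)] If $H(g)=m$, then $\den g\approx_p\eta(m)$.
\end{enumerate}
For~(i), only transition~1 creates bindings. A closure leaves $P$ only on
receiving a marker, and loses its marker only on entering $\dom H$.
For~(ii), Lemmas~\ref{lem:rank} and~\ref{lem:descent} and~\eqref{eq:mono}
show that $a_0$ of the new current closure is at most $a_0$ of the old one
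or of the popped selection. A pushed selection is the old current closure.
A new marker satisfies (ii) and~(iii) because $c=g$ and $\pi_1$ is empty.

For (iii) and~(iv), let $p'\supseteq p$ be the record after a transition.
The transition preserves, up to $\approx_{p'}$, the denotation of the whole
state and that of the part above each surviving marker. For a table lookup
this follows from~(iv). For transition~4 it follows from
$\beta_i(\eta)\approx_{p'}\eta(p'(i))$. In all other cases the denotations
are equal, as in Lemma~\ref{lem:sound}. Since $\approx_p$ implies
$\approx_{p'}$, old instances of (iii) and~(iv) persist. A new table entry
satisfies~(iv) by~(iii).

When transition~2 finds $g\notin\dom H$, we have $g\in P$. Indeed,
Lemma~\ref{lem:descent} gives $a_0(g)<a_0(c)$, so $g$ has no marker
by~(ii), and (i) applies.

\emph{Codes.} Suppose we have codes $W(c)$ for ground closures and
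$W^-(S,e)$ for closures of selections, such that:
\begin{enumerate}
\item[(A)] in transition~1, the natural sum of $W(c')$ and the codes
$W(B,e)$ for ground $B$ in $\vec B$ is below $W(c)$;
\item[(B)] $W(M,e)\oplus W^-(S,e)<W(S,e)$ and $W(S\br m,e)<W^-(S,e)$,
where $M$ is the selector of $S$;
\item[(C)] $W(\lit m,e)<W(\query_i,e)$, and
$\max\{1,W(\lit m,e)\}<W(x,e)$ for ground $x$.
\end{enumerate}
Let $o$ be the natural sum of $W(c)$, the codes $W^-$ of the selection
entries on the stack, the codes $W(g)$ for $g\in P$, and the number of
markers. Transition~1 decreases $o$ by~(A), and the pushing and popping of
selections do so by~(B). Table lookups and transition~4 decrease it by~(C),
and transition~3 removes a marker. In the remaining case $g\in P$, so
$W(x,e)\oplus W(g)$ is replaced by $W(g)\oplus1$, which is smaller by~(C).

If $n\ge1$, take $W(c)=b^{a_1(c)}\cdot2$ and $W^-(S,e)=b^{a_1(S,e)}$.
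Condition~(A) follows from Lemma~\ref{lem:descent} with $l\ge1$,
from~\eqref{eq:mono}, and from~\eqref{eq:room} with $q+1<b$.
Conditions (B) and~(C) follow from Lemma~\ref{lem:rank}, \eqref{eq:mono}
and~\eqref{eq:room}. The initial code is below $\omega_{n+1}(k+1)$
by~\eqref{eq:initial}.

If $n=0$, all variables are ground and transition~1 uses only
rule~\eqref{eq:let}. We take codes that ignore the environment:
\[
 \begin{gathered}
 W(\lit m)=0,\qquad W(x)=W(\query_i)=2,\qquad
 W(S)=W(M)\oplus W^-(S)\oplus1,\\
 W(\Let{\vec y=\vec B}{N})=\textstyle\bigoplus_jW(B_j)\oplus W(N)\oplus1,\\
 W^-(\Succ\,M)=W^-(\Omega\,M)=3,\\
 W^-(\Rec_\iota(\lambda i\,r.U)\,A\,M)
   =W(A)\oplus\bigl((W(U)+1)\cdot\omega\bigr).
 \end{gathered}
\]
Only the branches of a recursor need checking. Here $W(S\br m)$ is the
natural sum of $W(A)$, $m$ copies of $W(U)+1$, and $1$. This is below
$W^-(S)$, because $(W(U)+1)\cdot\omega$ is a power of $\omega$ exceeding
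$W(U)+1$. As in Lemma~\ref{lem:rank}, structural induction shows that a
long normal term of $0$-depth at most $k$ has code below
$\omega^{k+1}=\omega_1(k+1)$.

In both cases the transitions and codes are primitive recursive, so we have
a process of the required rank. Silent transitions fix $p$ and preserve
$\pr_p\den{c\mid\pi}$, by~\eqref{eq:prune}. Queries follow the second node
clause of pruning. By induction on $o$, each reachable state has tree
$\pr_p\den{c\mid\pi}$, and the initial state has tree $D^\circ(t)$.
\qed
\end{proof}

\subsection{Ground Recursors}

For $n=0$ the unpruned bound is smaller than the general formula suggests,
because a step argument without recursors cannot duplicate its input.

\begin{lemma}[Ground height]\label{lem:ground}
If $t\in\T_{0,k}$, then $h(D(t))<\Theta_{0,k}$.
\end{lemma}
\begin{proof}
All variables in $M_t$ are ground. A ground subterm without recursors is
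therefore a finite string of symbols $\Succ$ and $\Omega$ applied to
$\Zero$ or a variable. By~\eqref{eq:graft}, each symbol adds at most $1$ to
the height, on the left. This settles $k=0$. It also shows that such a
subterm has height at most $\xi$ if $\xi\ge\omega$ bounds the heights of
the values of its variables.

Let $M$ be a ground subterm of $0$-depth at most $k$, where $k\ge1$.
By induction on $M$, for all $k$ at once, we find $\gamma_M$ with
$1\le\gamma_M<\omega_2(k-1)$ such that $h(\den M)\le\xi\cdot\gamma_M$
whenever $\xi\ge\omega$ bounds the heights of the values of the variables.
The ordinals below $\omega_2(k-1)$ are closed under sums and products.
Take $\gamma_M=1$ for variables and zero. Applying $\Succ$ or $\Omega$
leaves $\gamma_M$ unchanged.

Let $M=\Rec_\iota(\lambda i\,r.U)\,A\,N$. If $U$ has no recursors, all
iterates satisfy $h(v_m)\le\xi\cdot\gamma_A$, and by~\eqref{eq:graft} we
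may take $\gamma_M=\gamma_A+\gamma_N$. Otherwise $k\ge2$ and
$\gamma_U<\omega_2(k-2)$. Induction on $m$ gives
\[
 h(v_m)\le\xi\cdot\gamma_A\cdot\gamma_U^m
 \le\xi\cdot\gamma_A\cdot\omega_2(k-2),
\]
so we may take $\gamma_M=\gamma_A\cdot\omega_2(k-2)+\gamma_N$.
Finally, $\xi=\omega$ gives
$h(D(t))<\omega\cdot\omega_2(k-1)=\Theta_{0,k}$.
\qed
\end{proof}

\section{Realising Heights and Trees}
\label{sec:lower}

Fix $n$. The terms constructed below are not normal, so we first give a
criterion for bounding their $n$-depth. Let $\C_0$ be the set of terms,
possibly containing $\Omega$, whose recursors have level below $n$.
Let $\C_{k+1}$ be generated by abstraction and application from $\C_0$ and
the \emph{blocks} $\Rec_\sigma\,F$, where $\lev(\sigma)=n$ and
$F\in\C_k$ is closed. These sets increase with $k$. A value is
\emph{$k$-definable} if it is denoted by a closed term of $\C_k$.
Such values are closed under application and composition.

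\begin{lemma}[Closed step arguments]\label{lem:blocks}
Every $k$-definable tree is $D(t)$ for some $t\in\T_{n,k}$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that the long normal form of a term of $\C_k$
has $n$-depth at most $k$. Normalisation introduces no new constants, which
settles $k=0$. For $\C_{k+1}$, normalise with the outermost blocks treated
as constants. Then replace each block by $\Rec_\sigma\,F'$, where $F'$ is
the long normal form of its closed step argument. The result is long normal
and has $n$-depth at most $k+1$. For closed ground $M\in\C_k$, take
$t=\lambda\alpha.M[\alpha/\Omega]$.
\qed
\end{proof}

\subsection{Transfinite Iterators}

A \emph{limit operator} on $\tau$ is a map $L:(\N\to V_\tau)\to V_\tau$
for which some closed term $\ell\in\C_0$ of type $(\iota\to\tau)\to\tau$
satisfies
\[
 \den\ell(d\mapsto d\bind_\tau g)=L(g)\qquad\text{for all }g:\N\to V_\tau.
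\]
Then $L^+(g)(x)=L(m\mapsto g(m)(x))$ is a limit operator on $\tau\to\tau$,
with term $\lambda u\,x.\ell(\lambda z.u\,z\,x)$.
For $\gamma<\eps$, $f\in V_{\tau\to\tau}$ and $x\in V_\tau$, define
\[
 \begin{gathered}
 I_L^0(f)(x)=x,\qquad I_L^{\gamma+1}(f)(x)=f(I_L^\gamma(f)(x)),\\
 I_L^\mu(f)(x)=L\bigl(m\mapsto I_L^{\mu[m]}(f)(x)\bigr).
 \end{gathered}
\]
In particular $I_L^\omega(f)(x)=L(m\mapsto f^m(x))$, so
\begin{equation}\label{eq:omega}
 I_L^\omega=\den{\lambda f\,x.\,\ell\,(\Rec_\tau(\lambda i.f)\,x)}.
\end{equation}

\begin{lemma}[Iterator laws]\label{lem:laws}
For every normal sum $\gamma+\delta$ we have
$I_L^{\gamma+\delta}(f)=I_L^\delta(f)\circ I_L^\gamma(f)$.
For every $\delta$ we have $I_L^{\omega^\delta}=I_{L^+}^\delta(I_L^\omega)$.
\end{lemma}
\begin{proof}
Both laws are proved by induction on $\delta$. The first uses
$(\gamma+\mu)[m]=\gamma+\mu[m]$ at limits. In the second, both sides are
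the identity at $\delta=0$. At a successor, the first law gives
\[
 I_L^{\omega^{\delta+1}}(f)(x)
 =L\bigl(m\mapsto(I_L^{\omega^\delta}(f))^m(x)\bigr)
 =I_L^\omega(I_L^{\omega^\delta}(f))(x),
\]
which is $I_{L^+}^{\delta+1}(I_L^\omega)(f)(x)$ by the induction
hypothesis. At a limit $\mu$, both sides applied to $f$ and $x$ equal
$L(m\mapsto I_{L^+}^{\mu[m]}(I_L^\omega)(f)(x))$.
\qed
\end{proof}

\begin{lemma}[Definable iterators]\label{lem:iterators}
Let $L$ be a limit operator on a type of level $l\le n$.
\begin{enumerate}
\item[(a)] If $l=n$ and $f$ is $j$-definable, then $I_L^\gamma(f)$ is
$(j+k)$-definable for all $\gamma<\omega^{k+1}$.
\item[(b)] If $f$ is $0$-definable, then $I_L^\gamma(f)$ is $k$-definable
for all $\gamma<\omega_{n-l+1}(k+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the first iterator law it suffices to treat $\gamma=\omega^\delta$.
For~(a), substitute a closed term for $f$ in the body of~\eqref{eq:omega}.
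This forms a block, so $I_L^\omega$ sends $j$-definable values to
$(j+1)$-definable ones, for every $j$. The second law gives
$I_L^{\omega^\delta}(f)=(I_L^\omega)^\delta(f)$ for finite $\delta\le k$.

For~(b), induct on $n-l$. The case $l=n$ is~(a). If $l<n$, then
$I_L^\omega$ is $0$-definable by~\eqref{eq:omega}. The induction hypothesis
for $L^+$, whose type has level $l+1$, shows that
$I_L^{\omega^\delta}=I_{L^+}^\delta(I_L^\omega)$ is $k$-definable for all
$\delta<\omega_{n-l}(k+1)$. Apply this value to $f$.
\qed
\end{proof}

\subsection{Trees of Prescribed Height}

\begin{lemma}[Realised heights]\label{lem:heights}
Every $\gamma<\Theta_{n,k}$ is the height of a $k$-definable tree.
\end{lemma}
\begin{proof}
The map $L(g)=\beta_0(g)$ is a limit operator on $\iota$, with term
$\lambda u.u\,(\Omega\,\Zero)$. Let $f(d)=d;d$, and put
\[
 d_\delta=I_L^\delta(f)(\den{\Omega\,\Zero}).
\]
Then $h(d_\delta)=2^\delta$. Indeed, $h(d_0)=1$, each successor step
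doubles the height by~\eqref{eq:graft}, and
$h(d_\mu)=\sup_m(2^{\mu[m]}+1)=2^\mu$.
Every nonzero ordinal below $2^\zeta$ is a finite sum of powers $2^\delta$
with $\delta<\zeta$. By~\eqref{eq:graft}, sequencing the corresponding
trees $d_\delta$ in reverse order realises that sum. A leaf realises zero.

If $n\ge1$, sequencing and $f$ are $0$-definable by
Example~\ref{ex:repeat}. By Lemma~\ref{lem:iterators}(b) we may take
$\zeta=\omega_{n+1}(k+1)$, and $2^\zeta=\Theta_{n,k}$
by~\eqref{eq:powers}.

If $n=0$, sequencing and $f$ are $1$-definable. For $k\ge2$,
Lemma~\ref{lem:iterators}(a) lets us take $\zeta=\omega^k$, and again
$2^\zeta=\Theta_{0,k}$. For $k=0$, the term $\Omega^m\,\Zero$ has height
$m$. For $k=1$, sequence such a term with copies of
$\Rec_\iota(\lambda i.\Omega)\,\Zero\,(\Omega\,\Zero)$, which has height
$\omega$.
\qed
\end{proof}

\subsection{From Processes to Terms}

To realise a given tree, the term must keep track of its current state.
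We therefore iterate on state transformers, of type $\iota\to\iota$.

\begin{theorem}[Realised processes]\label{thm:realise}
Let $n\ge1$. The tree of a process of rank below $\omega_{n+1}(k+1)$ is
$D(t)$ for some $t\in\T_{n,k}$.
\end{theorem}
\begin{proof}
Since $n\ge1$, ground recursors belong to $\C_0$. They provide three
constructions. First, each primitive recursive function has a term that
computes it on leaves. This follows by induction on its definition, using
$\eta(m)\bind g=g(m)$. Second, $\Rec_\iota(\lambda i\,r.N')\,N\,u$ with
$i,r$ fresh is a conditional on whether $u$ is zero. Third, the term
\[
 [x\leftarrow u]\,N=
 \Rec_\iota(\lambda i\,r.N[\Succ\,i/x])\,(N[\Zero/x])\,u
\]
denotes $\den u\bind(m\mapsto\den N_{x\mapsto\eta(m)})$.

Define $\mathrm{step}(s)$ to be $\eta(s)$ if $s$ is final, $\eta(s')$ if
$s$ is silent with successor $s'$, and $\beta_i(m\mapsto\eta(s'_m))$ if $s$
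queries $i$ with successors $s'_m$. The three constructions show that
$x_1(d)=d\bind\mathrm{step}$ is $0$-definable.
Put $\kappa(s)=|o(s)|+1$ and
\[
 L(g)(d)=d\bind\bigl(s\mapsto g(\kappa(s))(\eta(s))\bigr),\qquad
 f(x)=L(m\mapsto x^m).
\]
Then $L$ is a limit operator on $\iota\to\iota$ and $f$ is $0$-definable,
by the respective terms
\[
 \lambda u\,z.\,[s\leftarrow z]\,u\,(\kappa\,s)\,s,\qquad
 \lambda x\,z.\,[s\leftarrow z]\,\Rec_\iota(\lambda i.x)\,s\,(\kappa\,s).
\]

Let $R_\zeta$ be the set of reachable states that are final or have code
below $\zeta$. Extend $\tree$ arbitrarily to unreachable states.
Say that $x\in V_{\iota\to\iota}$ has \emph{strength} $\gamma$ if it has
the form $x(d)=d\bind X$, where for all $\zeta<\eps$ and all
$s\in R_{\zeta+\gamma}$,
\[
 \text{every leaf label of $X(s)$ is in $R_\zeta$},\qquad
 X(s)\bind\tree=\tree(s).
\]
The identity has strength $0$, and $x_1$ has strength $1$.
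Suppose $x$ and $y$ have strengths $\gamma$ and $\delta$. Then $y$ leads
from $R_{\zeta+\gamma+\delta}$ to $R_{\zeta+\gamma}$, and $x$ leads from
there to $R_\zeta$. By associativity of grafting, $x\circ y$ has strength
$\gamma+\delta$. Suppose next that $g(m)$ has strength $\mu[m]$ for all $m$.
By Lemma~\ref{lem:size}, each $s\in R_{\zeta+\mu}$ belongs to
$R_{\zeta+\mu[\kappa(s)]}$. Hence $L(g)$ has strength $\mu$.

It follows that $f$ turns strength $\omega^\delta$ into strength
$\omega^{\delta+1}$. Since $\omega^\mu[m]=\omega^{\mu[m]}$, induction on
$\delta$ shows that $I_L^\delta(f)(x_1)$ has strength $\omega^\delta$.
Choose $\delta<\omega_n(k+1)$ with $o(s_0)<\omega^\delta$. The tree
\[
 d=I_L^\delta(f)(x_1)(\eta(s_0))
\]
is $k$-definable by Lemma~\ref{lem:iterators}(b) with $l=1$. Taking
$\zeta=0$, its leaves are final states and $d\bind\tree=\tree(s_0)$.
Thus $\tree(s_0)$ is obtained by relabelling the leaves of $d$ with the
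primitive recursive output function. It is therefore $k$-definable, and
Lemma~\ref{lem:blocks} applies.
\qed
\end{proof}

\subsection{Functionals of Prescribed Intrinsic Height}

A competing tree for a functional may omit or reorder queries. We prevent
any gain from this by letting each answer name the next position. Define
\[
 G_0(s)=\eta(s),\qquad
 G_\gamma(s)=\beta_s\bigl(m\mapsto G_{\gamma[m]}(m)\bigr)\quad(\gamma>0).
\]
Induction on $\gamma$ gives $h(G_\gamma(s))=\gamma$. For a normal sum
$\gamma+\delta$, induction on $\delta$ gives
\begin{equation}\label{eq:G-sum}
 G_{\gamma+\delta}(s)=G_\delta(s)\bind G_\gamma.
\end{equation}

\begin{lemma}[Minimality]\label{lem:minimal}
Let $p$ be a finite partial function with $s\notin\dom p$.
If $\eval(d,\alpha)=\eval(G_\gamma(s),\alpha)$ for all $\alpha\supseteq p$,
then $h(d)\ge\gamma$.
\end{lemma}
\begin{proof}
Induct on $d$, for all $p,s,\gamma$. Assume $\gamma>0$. Answer the queries
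of $G_\gamma(s)$ by increasing numbers that exceed $s$ and all of $\dom p$.
Each query is then at a new position, so the run is consistent with some
$\alpha\supseteq p$. Its output is the last answer, which can be made
arbitrarily large. Hence $d$ is not a leaf, say $d=\beta_i(\varphi)$.

Take any $m\notin\dom p\cup\{s,i\}$. Extend $p$ to $p'$ by $s\mapsto m$
and, if $i$ is still unassigned, by $i\mapsto0$. Then $m\notin\dom p'$, and
$\varphi(p'(i))$ agrees with $G_{\gamma[m]}(m)$ on all
$\alpha\supseteq p'$. By induction, $h(d)\ge\gamma[m]+1$. This holds for
all large $m$, so $h(d)\ge\gamma$.
\qed
\end{proof}

\begin{lemma}[Realised intrinsic heights]\label{lem:intrinsic}
For every $\gamma<\omega_{n+1}(k+1)$ there is $t\in\T_{n,k}$ with
$\|t\|=h(D^\circ(t))=\gamma$.
\end{lemma}
\begin{proof}
It suffices to obtain $D(t)\approx G_\gamma(0)$. Then
Lemma~\ref{lem:minimal}, \eqref{eq:three} and~\eqref{eq:prune} give
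\[
 \gamma\le\|t\|\le h(D^\circ(t))=h(\pr_\emptyset(G_\gamma(0)))\le\gamma.
\]
The tree $G_\gamma(0)$ is generated by a process whose states are the pairs
$(\xi,s)$, with code $\xi$. For $n\ge1$, Theorem~\ref{thm:realise} supplies
$t$.

For $n=0$, define $Q_j\in\C_j$ by $Q_0=\Omega$ and
$Q_{j+1}=\lambda z.\Rec_\iota(\lambda i.Q_j)\,(\Omega\,z)\,(\Omega\,z)$.
We claim that $\den{Q_j}(d)\approx d\bind G_{\omega^j}$ for all $d$.
For $j=0$ the two sides are equal. Put $d'=\den\Omega(d)$. The induction
hypothesis and~\eqref{eq:G-sum} give
\[
 \begin{aligned}
 \den{Q_{j+1}}(d)
 &\approx d'\bind(m\mapsto d'\bind G_{\omega^j\cdot m})\\
 &\approx d'\bind(m\mapsto G_{\omega^j\cdot m}(m))
 =d\bind G_{\omega^{j+1}}.
 \end{aligned}
\]
The second step holds because, on any input, the inner copy of $d'$ makes
no new query and returns $m$. If $\gamma$ has normal form
$\omega^{j_1}+\dots+\omega^{j_r}$, then all $j_i\le k$, and
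$Q_{j_1}(\cdots(Q_{j_r}\,\Zero))$ denotes a tree equivalent to
$G_\gamma(0)$ by~\eqref{eq:G-sum}. Apply Lemma~\ref{lem:blocks}.
\qed
\end{proof}

\subsection{The Classification}

\begin{proof}[of Theorem~\ref{thm:main}]
In part~(a), the upper bound follows from Theorem~\ref{thm:upper}
and~\eqref{eq:process-height} for $n\ge1$, and is Lemma~\ref{lem:ground}
for $n=0$. Lemmas~\ref{lem:heights} and~\ref{lem:blocks} realise every
smaller ordinal. In part~(b), the upper bounds follow from
Theorem~\ref{thm:pruned}, \eqref{eq:process-height} and~\eqref{eq:three}.
Lemma~\ref{lem:intrinsic} realises every smaller ordinal. Finally, every
term lies in some $\T_{n,k}$, and the ordinals $\Theta_{n,k}$ have supremum
$\eps$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:trees}]
Every term lies in some $\T_{n,k}$ with $n\ge1$, and every code is below
some $\omega_{n+1}(1)$ with $n\ge1$. Part~(a) therefore follows from
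Theorems~\ref{thm:upper} and~\ref{thm:realise}. Part~(b) follows from
Theorems~\ref{thm:pruned} and~\ref{thm:realise}, since pruning fixes
repetition-free trees.
\qed
\end{proof}

\begin{corollary}[Bounds by level alone]\label{cor:levels}
For $t\in\T_n$, the heights $h(D(t))$ are exactly the ordinals below
$\tow{n+2}$. The pruned heights, and also the intrinsic heights, are exactly
the ordinals below $\tow{n+1}$. For $K\ge2$, the heights $h(D(t))$ with
$K(t)\le K$ are exactly the ordinals below $\tow K$.
\end{corollary}
\begin{proof}
For the first two claims, take the union over $k$ in
Theorem~\ref{thm:main}. If $K(t)\le n+2$, all recursors of $t$ have level
at most $n$, so $t\in\T_n$. Conversely, $t\in\T_n$ has the same tree as
$\lambda\alpha.M_t[\alpha/\Omega]$, all of whose subterms have types of
level at most $n+2$.
\qed
\end{proof}

\subsection{The Combinatory Interpretation}

Escard\'o's trees $D_{\mathrm c}(s)$ in~\cite{escardo2013} are defined for
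terms $s$ built from $\mathsf K$, $\mathsf S$, zero, successor, and
iterators $\mathsf{Iter}_\sigma$. Let $E(s)$ be the result of replacing
$\mathsf K$ and $\mathsf S$ by their $\lambda$-terms and
$\mathsf{Iter}_\sigma$ by $\lambda f.\Rec_\sigma(\lambda i.f)$.
Xiao and Sun~\cite{xiaosun2026} prove that $D_{\mathrm c}(s)=D(E(s))$ for
every closed $s:(\iota\to\iota)\to\iota$.

\begin{corollary}[Combinatory heights]
For terms $s$ whose iterators $\mathsf{Iter}_\sigma$ satisfy
$\lev(\sigma)\le n$, the heights $h(D_{\mathrm c}(s))$ are exactly the
ordinals below $\tow{n+2}$.
\end{corollary}
\begin{proof}
The upper bound holds because $E(s)\in\T_n$. In the terms $t$ obtained from
Lemma~\ref{lem:heights}, every recursor has a step argument that ignores its
index. Replacing these recursors by iterators and applying bracket
abstraction gives a combinatory term $s$ with $E(s)=_{\beta\eta}t$.
Hence $D_{\mathrm c}(s)=D(t)$.
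\qed
\end{proof}

\section{Conclusion}

We have determined the heights of System~T dialogue trees for every recursor
level and nesting depth, with and without repeated queries. We have also
characterised the trees $D(t)$ by descent through ordinal codes. This
answers both closing questions of~\cite{xiaosun2026}. Unlike the proofs in
that paper, ours have not been mechanised.

The classification cannot be refined to an algorithm for the exact height of
each term. A term of $\T_0$ can read $\alpha(0)=m$ and make one further
query exactly when a given Turing machine halts within $m$ steps. Its tree
has height $2$ if the machine halts, and height $1$ otherwise.

\end{document}
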